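# A Revenue Floor for Private Private Information in Second-Price Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** With unrestricted information, a second-price auction can allocate efficiently and collect nothing. Liu, Tang, Wang and Zhang showed that this is generally impossible when signals are private private, that is, mutually independent, but did not determine how low revenue can go. We show that independence gives the second-price auction nearly the revenue guarantee of the first-price auction. Take $N$ bidders and any symmetric prior without ties for the highest value, and let $R^{\mathrm{FP}}$ be the first-price guarantee of Bergemann, Brooks and Morris. The efficient outcomes then form a segment, running from full surplus extraction down to a revenue between $(1-1/N)R^{\mathrm{FP}}$ and $R^{\mathrm{FP}}$. Both constants are best possible for every $N$. The lower bound comes from an inequality that holds for every prior and every equilibrium and survives small correlation among signals. We also find the exact frontier for symmetric equilibria, for a class of two-bidder priors, and for large markets with independent values.

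## 1 Introduction

Revenue in a second-price auction is sensitive to what bidders know about each other. If a designer tells the highest-value bidder to bid high and everyone else to bid zero, nobody gains by deviating. The allocation is efficient and the price is zero. The first-price auction is different. Bergemann, Brooks and Morris (2017) show that its revenue is at least an explicit quantity $R^{\mathrm{FP}}$ under every information structure and in every equilibrium. Their later work (2019) recovers this guarantee for the second-price auction, but only in symmetric affiliated models with monotone pure-strategy equilibria.

The zero-price outcome uses correlated signals. Liu, Tang, Wang and Zhang (2026), henceforth LTWZ, ask which efficient outcomes remain when signals are independent, or *private private* in the sense of He, Sandomirskiy and Tamuz (2026). They find that the seller can still extract the full surplus, and that revenue is bounded away from zero except under special priors. They describe the whole efficient frontier for those special priors, and part of it for independent values. This leaves the central quantitative question open: how much revenue does independence protect, and how much surplus can it leave to bidders?

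Our main result answers this question up to a sharp factor. For symmetric priors without ties at the top, every efficient equilibrium of every private private information structure earns at least $(1-1/N)R^{\mathrm{FP}}$. Some earn arbitrarily close to $R^{\mathrm{FP}}$, and neither constant can be improved (Theorem 3.1). Signals may be multidimensional and treat bidders differently, and strategies may be mixed and asymmetric. Up to $1/N$, the best efficient outcome for bidders in a *private* second-price auction is therefore as good as their best outcome in a first-price auction with *unrestricted* information.

The difficulty lies in asymmetric equilibria. Incentives force the winning bid to be high, because a loser could otherwise profitably outbid it. The seller, however, collects the second-highest bid. Independence does not by itself tie the two together, since one bidder could submit all the high bids. The missing link is that efficiency makes different bidders win the contested states. We turn this into a revenue bound that depends only on the prior and on how concentrated the winner's identity is (Theorem 3.2). That bound also covers ties, asymmetric priors, inefficient equilibria and approximately independent signals. A cruder argument gives a constant fraction of $R^{\mathrm{FP}}$ under any nonnegative payment rule (Proposition 3.12).

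We then turn to bidder surplus and the frontier. In large markets with independent values we compute the maximum bidder surplus, with and without efficiency (Theorem 4.2). For every symmetric prior, symmetric equilibria trace out the revenues between $R^{\mathrm{FP}}$ and maximal welfare (Theorem 5.1). Without ties, the full frontier has no gaps (Theorem 5.2). In the two-bidder uniform example of LTWZ, the set of efficient revenues is exactly $[5/3-\pi/2,\,2/3]$ (Theorem 5.3).

### 1.1 Related Work

The model is that of LTWZ, and the signals in Lemma 3.10 adapt their hierarchical construction. Their proof that revenue stays positive gives a bound cubic in the probability of a single value profile. Corollary 3.3 recovers their condition for positive revenue and attaches to it a bound that is sharp.

We take three ideas from Bergemann, Brooks and Morris (2017): uniform upward deviations, the average losing value as the relevant statistic, and the information structure that Lemma 3.9 perturbs. The endpoint $R^{\mathrm{FP}}$ for *symmetric* equilibria is what their two papers and revenue equivalence suggest, and we claim little novelty for it. The new step is the bound for all efficient equilibria. Zhang (2026) studies guarantees under coarse equilibria, where the second-price guarantee is zero. In Brooks and Du (2021), independent signals arise as the worst case for an optimally designed mechanism.

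Badanidiyuru, Bhawalkar and Xu (2018) and Bergemann, Heumann, Morris, Sorokin and Winter (2022) design information to maximize second-price revenue, whereas we study the opposite end. The hypothesis of Lemma 3.6 is a feasibility constraint of the kind in Border (1991). Deviations sampled from equilibrium bids, as in Lemma 3.11, are standard in price-of-anarchy arguments (Feldman, Fu, Gravin and Lucier, 2013).

## 2 Preliminary

There are $N\ge2$ bidders and one good. The value profile $v\in[0,1]^N$ is drawn from a prior, which may be discrete or continuous. The prior is *symmetric* if it is exchangeable, and *tie-free* if the highest value is almost surely unique. An information structure is a joint law of $v$ and signals $s=(s_1,\dots,s_N)$. It is *private private* if the signals are mutually independent.

Bidder $i$ sees $s_i$ and submits a bid $b_i\in[0,1]$, randomizing privately if she wishes. The highest bid wins, with ties broken by an independent uniform priority order. We write $W$ for the winner, $B$ for the highest bid and $b_{(2)}$ for the second-highest bid. Revenue is $\mathrm{Rev}=\mathbb E[b_{(2)}]$ and bidder surplus is $\mathbb E[v_W]-\mathrm{Rev}$.

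An *equilibrium* is a Bayes Nash equilibrium in which, as in LTWZ, nobody bids above the top of the support of her posterior value. Our constructions obey this restriction and our lower bounds do not use it. Restricting deviations in the same way would change nothing, because capping a bid at that level never lowers its payoff.

Let $M=\max_i v_i$ and $\overline{\mathrm{WEL}}=\mathbb E[M]$. An equilibrium is *efficient* if $v_W=M$ almost surely. Let $\mathcal R$ be the set of revenues of efficient equilibria of private private structures, and let $R_{\min}=\inf\mathcal R$.

**The first-price guarantee.** Define the average losing value, its tail and its quantile function by
$$L=\frac{\sum_i v_i-M}{N-1},\qquad \delta(x)=\Pr[L>x],\qquad \alpha(u)=\inf\{x\ge0:\Pr[L\le x]\ge u\}.$$
Suppose $N$ independent events are equally likely, and at least one occurs with probability $\delta$. Then at least two occur with probability
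$$\varphi_N(\delta)=N\bigl(1-(1-\delta)^{1-1/N}\bigr)-(N-1)\delta=\int_{1-\delta}^1\omega(u)\,du,$$
where $\omega(u)=(N-1)(u^{-1/N}-1)$. We set
$$R^{\mathrm{FP}}=\int_0^1\varphi_N(\delta(x))\,dx=\int_0^1\alpha(u)\,\omega(u)\,du\ \le\ \mathbb E[L].\tag{1}$$

For symmetric priors satisfying their regularity conditions, Bergemann, Brooks and Morris (2017) show that (1) is the minimum first-price revenue over all information structures and equilibria, and that it is attained efficiently. We use this fact only for interpretation.

## 3 Minimum Revenue

**Theorem 3.1.** *For every symmetric tie-free prior,*
$$\Bigl(1-\frac1N\Bigr)R^{\mathrm{FP}}\ \le\ R_{\min}\ \le\ R^{\mathrm{FP}}.$$
*For every $N$, the ratio $R_{\min}/R^{\mathrm{FP}}$ equals $1-1/N$ for some such prior and is arbitrarily close to $1$ for others.*

The lower bound is a case of a more general inequality. For $\delta\le1$ and $d\in[0,1]$, let
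$$\Theta(\delta,d)=\int_d^1\frac{(\delta-t)^+}{1-t}\,dt=\sup_{\lambda\ge0}\Bigl\{(1-d)(1-e^{-\lambda})-\lambda(1-\delta)\Bigr\}.\tag{2}$$
Both expressions vanish when $\delta\le d$. Otherwise both equal $\delta-d-(1-\delta)\ln\frac{1-d}{1-\delta}$, read as $1-d$ at $\delta=1$. The function $\Theta$ is continuous, nonincreasing in $d$, and positive exactly when $\delta>d$.

**Theorem 3.2.** *Take any prior, any information structure whose signal distribution is within total variation distance $\eta$ of a product measure, and any equilibrium. Let $d(x)=\max_j\Pr[L>x,\ W=j]$. Then*
$$\mathrm{Rev}\ \ge\ \int_0^1\Bigl(\Theta\bigl(\delta(x)-\eta,\ d(x)\bigr)-\eta\Bigr)^+dx.$$
*In particular, $\mathrm{Rev}\ge\int_0^1\Theta(\delta(x),d(x))\,dx$ under private private information.*

The bound is continuous in $\eta$. This contrasts with the discontinuity in Crémer and McLean (1988) and McAfee and Reny (1992), where an arbitrarily small correlation lets an optimal mechanism remove all rents.

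**Corollary 3.3.** *For every symmetric prior,*
$$R_{\min}\ \ge\ \int_0^1\Theta\bigl(\delta(x),\ \Pr[L>x,\ v_1=M]\bigr)\,dx.$$
*If at most $k$ bidders share the highest value whenever $L>0$, then $R_{\min}\ge\frac{(N-k)^2}{N(N-1)}R^{\mathrm{FP}}$.*

The integral vanishes exactly when, almost surely, either $L=0$ or all values are equal. This is the condition in Proposition 4.2 of LTWZ.

### 3.1 An Illustrative Example

Take two bidders. One of them, chosen at random, has value $1$ and the other has value $1/2$. Then $L=1/2$ and $R^{\mathrm{FP}}=1/2$.

Tell bidder 1 her value and tell bidder 2 nothing. Bidder 1 bids $1$ if her value is high and $0$ otherwise, while bidder 2 bids $1/2$. This is an efficient equilibrium with revenue $1/4$.

No efficient equilibrium with independent signals earns less. If the winning bid were sometimes below $1/2$, a loser would gain by raising her low bids. So the highest bid is always at least $1/2$, and by independence some *fixed* bidder always bids at least $1/2$. She loses half the time, and then her bid sets the price.

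When $L$ is random this reasoning breaks down. A bidder can now be deterred on average, with overpriced states compensating for underpriced ones. One bidder can also supply many high bids without raising the price. The next subsection controls both effects.

### 3.2 Towards the Revenue Floor

We begin with the only incentive constraint that the lower bound uses. Omitted proofs are in the appendices.

**Lemma 3.4 (Upward deviations).** *In any equilibrium, for all $i$ and $y$,*
$$\mathbb E[(v_i-B)\mathbf 1\{W\ne i,\ B\le y\}]\le0.$$
*Consequently $\mathbb E[L\,\mathbf 1_E]\le\mathbb E[B\,\mathbf 1_E]$ for every event $E$ of the form $\{B\le y\}$ or $\{B<y\}$.*

Next we choose the levels at which to apply this constraint. Call $I$ an *upper interval* if it is $(y,1]$ or $[y,1]$ for some $y\in[0,1]$. Let
$$H(I)=\Pr[B\notin I],\qquad \phi(I)=\Pr[b_{(2)}\in I],\qquad K(\lambda)=\min_I\{\phi(I)+\lambda H(I)\}\quad(\lambda\ge0).$$
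Thus $K$ trades off the chance of two bids in $I$ against the chance of none. Let $I_\lambda$ be a minimizer and put $E_\lambda=\{B\notin I_\lambda\}$.

**Lemma 3.5 (Cutoffs).** *The minimum is attained, and $\Pr[G\cap E_\lambda]$ is nonincreasing in $\lambda$ for every event $G$. Moreover,*
$$K(\Lambda)=\int_0^\Lambda\Pr[E_\lambda]\,d\lambda\quad\text{for all }\Lambda\ge0,\qquad \mathrm{Rev}\ge\int_0^\infty\mathbb E[B\,\mathbf 1_{E_\lambda}]\,d\lambda.$$

Independence enters only through the following inequality. It says that if a union of independent events is likely and depends little on any one of them, then two of the events often occur together.

**Lemma 3.6 (Overlap).** *Let $A_1,\dots,A_N$ be independent events and let $Z$ be the number that occur. Let $h>0$ and $d\ge0$ satisfy $h+d\le1$. Suppose that, for every $C\subseteq[N]$,*
$$\Pr[\text{no }A_j\text{ with }j\notin C\text{ occurs}]\le h+|C|\,d.$$
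*Then*
$$\Pr[Z\ge2]+\Pr[Z=0]\,\ln\frac{1-d}{h}\ \ge\ 1-h-d.$$

It follows that an event whose wins are spread across bidders cannot lie mostly above the cutoffs.

**Lemma 3.7 (Mass below the cutoffs).** *In the setting of Theorem 3.2, every event $G$ satisfies*
$$\int_0^\infty\Pr[G\cap E_\lambda]\,d\lambda\ \ge\ \Theta\Bigl(\Pr[G]-\eta,\ \max_j\Pr[G\cap\{W=j\}]\Bigr)-\eta.$$

The cutoffs do not depend on $G$, so one family serves all levels of $L$ at once.

*Proof of Theorem 3.2.* By Lemmas 3.5 and 3.4,
$$\mathrm{Rev}\ \ge\ \int_0^\infty\mathbb E[L\,\mathbf 1_{E_\lambda}]\,d\lambda=\int_0^1\!\!\int_0^\infty\Pr[\{L>x\}\cap E_\lambda]\,d\lambda\,dx.$$
The inner integral is nonnegative. Bound it by Lemma 3.7 with $G=\{L>x\}$. ∎

It remains to compare $\Theta$ with $\varphi_N$.

**Lemma 3.8.** *For $a\in[1/N,1]$ and $\delta\in[0,1]$, we have $\Theta(\delta,a\delta)\ge\frac{(1-a)^2}{1-1/N}\,\varphi_N(\delta)$.*

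*Proof of Corollary 3.3.* Efficiency and symmetry give $d(x)\le\Pr[L>x,\ v_1=M]$, so the first claim follows from Theorem 3.2. If at most $k$ bidders tie, symmetry bounds this probability by $k\delta(x)/N$. Apply Lemma 3.8 with $a=k/N$. ∎

### 3.3 Towards Tightness

We use two constructions. Call an equilibrium *symmetric* if the signals are i.i.d., the information structure is invariant under relabeling bidders, and all bidders use the same strategy.

**Lemma 3.9 (Symmetric signals).** *For every symmetric prior, each number in $(R^{\mathrm{FP}},\overline{\mathrm{WEL}})$ is the revenue of a symmetric efficient equilibrium. So is $R^{\mathrm{FP}}$ itself if $L$ is atomless or values are common.*

**Lemma 3.10 (Priority signals).** *Let $J$ be a random bidder coupled with $v$, with $\Pr[J=N]>0$. Suppose there are $\ell<w$ such that*
$$\mathbb E[v_i\mid J=j]\le\ell,\qquad \mathbb E[v_j\mid J=j]\ge w$$
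*whenever $i\ne j$ and $\Pr[J=j]>0$. Fix $w\ge c_1>\dots>c_N>\ell$. Then some private private structure has an equilibrium in which $(v,W)$ is distributed as $(v,J)$. The price is $0$ if $W=N$ and lies in $[c_N,c_1]$ otherwise.*

*If all the losers' conditional means equal $\ell$, the price $0$ can be replaced by any $z\in[0,\ell]$, with the other prices unchanged.*

For a symmetric tie-free prior, the highest-value bidder satisfies these hypotheses with $\ell=\mathbb E[L]$ and $w=\overline{\mathrm{WEL}}$, and all the losers' means equal $\ell$.

We also need a second lower bound, which does not rely on the second-price rule. A *standard auction* awards the good to the highest bid, breaks ties uniformly, and charges each bidder a bounded measurable amount $p_i(b)\ge0$.

**Lemma 3.11 (Resampling).** *Take a Bayes Nash equilibrium of a standard auction under private private information. Let primes denote an independent copy of the outcome. Then*
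$$\mathrm{Rev}\ \ge\ \sum_i\mathbb E\bigl[v_i\,\mathbf 1\{W\ne i,\ b_i'>B\}\bigr].$$
*If the prior is tie-free and the equilibrium is efficient, then $\Pr[W\ne W',\ B=B']=0$.*

*Proof of Theorem 3.1.* The lower bound is Corollary 3.3 with $k=1$. The upper bound follows from Lemma 3.9, since $R^{\mathrm{FP}}\le\mathbb E[L]<\overline{\mathrm{WEL}}$.

For tightness, give value $1$ to a uniformly random bidder. Independently, give all the others value $1/2$ with probability $p$, and value $0$ otherwise. Then $R^{\mathrm{FP}}=\varphi_N(p)/2$.

At $p=1$, Lemma 3.10 with $c_1\downarrow1/2$ gives $R_{\min}\le(1-1/N)/2=(1-1/N)R^{\mathrm{FP}}$.

For general $p$, keep only the term $i=W'$ in Lemma 3.11. Every efficient equilibrium then has
$$\mathrm{Rev}\ \ge\ \tfrac12\Pr[L>0,\ L'>0,\ W\ne W',\ B'>B]=\tfrac14\Bigl(1-\frac1N\Bigr)p^2.$$
Since $\varphi_N(p)=\frac12(1-1/N)p^2+O(p^3)$, the ratio $R_{\min}/R^{\mathrm{FP}}$ tends to $1$ as $p\to0$. ∎

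### 3.4 Other Payment Rules

The sharp constant uses the second-price rule, but the existence of a floor does not.

**Proposition 3.12.** *For a symmetric tie-free prior, every efficient Bayes Nash equilibrium of every standard auction under private private information earns at least $\frac18(1-1/N)R^{\mathrm{FP}}$.*

## 4 Maximum Bidder Surplus

The largest bidder surplus in the first-price auction, over all information structures, is $\mathrm{BS}^{\mathrm{FP}}=\overline{\mathrm{WEL}}-R^{\mathrm{FP}}$. Theorem 3.1 can therefore be restated as follows.

**Corollary 4.1.** *For a symmetric tie-free prior, the supremum of bidder surplus over efficient equilibria of private private structures lies in $[\mathrm{BS}^{\mathrm{FP}},\ \mathrm{BS}^{\mathrm{FP}}+R^{\mathrm{FP}}/N]$.*

Theorem 3.2 also handles ties and inefficient equilibria. In large markets with independent values it is asymptotically exact in both cases.

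**Theorem 4.2.** *Let values be i.i.d. from a fixed nondegenerate distribution with mean $m$. Let $\bar v$ be the top of its support and let $f=\Pr[v_1=\bar v]$. As $N\to\infty$:*

1. *$R_{\min}\to(1-f)m$, so the supremum of bidder surplus over efficient equilibria of private private structures tends to $\bar v-(1-f)m$.*
2. *The supremum over all equilibria of private private structures tends to $\mathbb E[\max\{v_1,\bar v-m\}]$.*

Independence allows one bidder to win for free, while the others pay about $m$. Bidders as a group then prefer that this bidder receive the good whenever her value exceeds $\bar v-m$. For uniform values the two limits of bidder surplus are $1/2$ and $5/8$, compared with $0$ under full information and $1$ under correlated signals. So the bidder-optimal outcome can be inefficient, unlike in the first-price auction.

## 5 Private Private Efficient Frontier

An efficient outcome is determined by its revenue, so $\mathcal R$ describes the frontier. Bidder surplus is nonnegative, which gives $\mathcal R\subseteq[R_{\min},\overline{\mathrm{WEL}}]$. The top endpoint is the subject of Theorem 3.1 of LTWZ. We first treat symmetric equilibria, allowing ties in values.

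**Theorem 5.1.** *For every symmetric prior, the revenues of symmetric efficient equilibria form an interval with endpoints $R^{\mathrm{FP}}$ and $\overline{\mathrm{WEL}}$. No equilibrium with i.i.d. bids, efficient or not, earns less than $R^{\mathrm{FP}}$.*

LTWZ point out that mixing private private structures can destroy independence, so the frontier need not obviously be connected. We avoid this problem by holding the signal distribution fixed. We mix only the conditional law of values, and we average the bids.

**Theorem 5.2.** *For every symmetric tie-free prior, $(R_{\min},\overline{\mathrm{WEL}})\subseteq\mathcal R$.*

With two bidders, a convexity condition removes the remaining factor in Theorem 3.1.

**Theorem 5.3.** *Let $N=2$, let the prior be symmetric and tie-free, and suppose $\alpha$ is convex on $[0,1]$. Then $R_{\min}=R^{\mathrm{FP}}$.*

The condition holds for i.i.d. values with a nonincreasing density on $[0,\bar v]$, because their minimum then also has a nonincreasing density. For two uniform values,
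$$R_{\min}=\int_0^1\bigl(1-\sqrt{1-t^2}\bigr)^2dt=\frac53-\frac\pi2\approx0.096.$$
Lemma 3.9 attains this revenue, and the example in Section 3.1 of LTWZ attains $2/3$. Hence $\mathcal R=[5/3-\pi/2,\ 2/3]$. The segment they obtain, which ends at the full-information outcome, is $[1/3,2/3]$.

## 6 Conclusions

Independence of signals does not stop the seller from taking the whole surplus, but it does protect her from below. Without ties, it gives efficient second-price equilibria the first-price revenue guarantee up to the sharp factor $1-1/N$.

Two questions remain. We do not have a closed form for $R_{\min}$ at every prior and every finite $N$. When many bidders can tie for the highest value, our upper and lower bounds may also be far apart, and we have not shown that the frontier is connected below $R^{\mathrm{FP}}$.

## Appendix A Proofs in Section 3

**Proof of Lemma 3.4.** Let $y<1$. Take $y'\in(y,1)$ that is not an atom of $\max_{j\ne i}b_j$, and let bidder $i$ deviate to $\max\{b_i,y'\}$. If she was winning, she still wins at the same price. If she was losing, she now wins exactly when $B<y'$, almost surely, and pays $B$. Hence $\mathbb E[(v_i-B)\mathbf 1\{W\ne i,\ B<y'\}]\le0$.

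Letting $y'\downarrow y$ proves the claim for $y<1$. Limits from below give the version with $B<y$. The case $y=1$ follows because $v_i-B\le0$ on $\{B=1\}$. Finally, sum over $i$ and use $\sum_{i\ne W}v_i\ge(N-1)L$. ∎

**Proof of Lemma 3.5.** Upper intervals are totally ordered by inclusion, so a minimizing sequence has a monotone subsequence. Its union or intersection is an upper interval, and $H$ and $\phi$ converge to their values there. Thus the minimum is attained.

The function $K$ is concave and Lipschitz, and the empty interval gives $K(0)=0$. The number $H_\lambda=\Pr[E_\lambda]$ is a supergradient of $K$ at $\lambda$. So $H_\lambda$ is nonincreasing and $K(\Lambda)=\int_0^\Lambda H_\lambda\,d\lambda$. Any two of the events $E_\lambda$ are nested, so they decrease in $\lambda$ up to null sets.

For $I=(y,1]$, nestedness gives $\Pr[\{B>y\}\cap E_\lambda]=(H_\lambda-H(I))^+$. Since $H_\lambda$ is nonincreasing,
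$$\int_0^\infty(H_\lambda-H(I))^+\,d\lambda=\sup_{\Lambda\ge0}\{K(\Lambda)-\Lambda H(I)\}\le\phi(I)=\Pr[b_{(2)}>y].$$
Integrating over $y$ proves the revenue bound. ∎

**Proof of Lemma 3.6.** Label the events so that $q_j=\Pr[A_j]$ is nonincreasing, and let $r_k=\prod_{j>k}(1-q_j)$. Then $r_0=\Pr[Z=0]$, $r_N=1$ and $r_k\le h+kd$. If $r_0=0$, then $q_1=1$ and $\Pr[Z\ge2]=1-r_1\ge1-h-d$.

Otherwise set $\rho_0=r_0$ and $\rho_k=\min\{h+kd,1\}$ for $k\ge1$. Then $r_k\le\rho_k$ for all $k$, and $\rho_N=1$. Put
$$y_k=\ln(r_k/r_{k-1})=-\ln(1-q_k),\qquad z_k=\ln(\rho_k/\rho_{k-1}).$$
The $y_k$ are nonincreasing. Their partial sums are at most those of the $z_k$, and the totals agree. Convexity and summation by parts give
$$\sum_k(e^{z_k}-e^{y_k})\ \ge\ \sum_ke^{y_k}(z_k-y_k)\ \ge\ 0.$$
Therefore
$$\Pr[Z=1]=r_0\sum_k(e^{y_k}-1)\ \le\ h+d-r_0+r_0\sum_{k\ge2}\frac{\rho_k-\rho_{k-1}}{\rho_{k-1}}.$$
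For $k\ge2$ and $t\in[\rho_{k-1},\rho_k]$ we have $0<t-d\le\rho_{k-1}$. So the last sum is at most $\int_{h+d}^1\frac{dt}{t-d}=\ln\frac{1-d}{h}$. Substitute this into $\Pr[Z\ge2]=1-r_0-\Pr[Z=1]$. ∎

**Proof of Lemma 3.7.** Write $\delta=\Pr[G]$ and $d=\max_j\Pr[G\cap\{W=j\}]$. We may assume $d<1$, since otherwise $\Theta$ vanishes. Bidders randomize independently, so the law of the bids is within total variation distance $\eta$ of a product measure $Q$. Define
$$h_\lambda=1+\eta-\Pr[G\setminus E_\lambda],\qquad \Gamma(\Lambda)=\int_0^\Lambda h_\lambda\,d\lambda,\qquad T(\lambda)=(1-d)(1-e^{-\lambda}).$$
Since $h_\lambda\ge\Pr[E_\lambda]+\eta$, Lemma 3.5 gives $\Gamma(\lambda)\ge K(\lambda)+\eta\lambda$.

*Step 1: if $h_\lambda\le T'(\lambda)$, then $\Gamma(\lambda)\ge T(\lambda)-\eta$.* Let $h=T'(\lambda)=(1-d)e^{-\lambda}$ and fix $C\subseteq[N]$. The event $(G\setminus E_\lambda)\cap\{W\notin C\}$ has probability at least $1+\eta-h-|C|d$. On it, some bidder outside $C$ bids in $I_\lambda$. Under $Q$, the probability that no bidder outside $C$ bids in $I_\lambda$ is therefore at most $h+|C|d$.

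Apply Lemma 3.6 under $Q$ to the events $\{b_j\in I_\lambda\}$. It gives
$$Q[b_{(2)}\in I_\lambda]+\lambda\,Q[B\notin I_\lambda]\ \ge\ 1-h-d=T(\lambda).$$
Returning to the true law, $K(\lambda)\ge T(\lambda)-(1+\lambda)\eta$. This proves Step 1.

*Step 2: $\Gamma\ge T-\eta$ everywhere.* The inequality holds at $0$. If it fails at $\Lambda$, let $\Lambda_0<\Lambda$ be the last earlier point where it holds. By Step 1, $h_\lambda>T'(\lambda)$ on $(\Lambda_0,\Lambda]$. So $\Gamma-T$ increases on that interval, a contradiction.

Finally, $\Pr[G\cap E_\lambda]=h_\lambda-(1-\delta+\eta)$. Hence
$$\int_0^\Lambda\Pr[G\cap E_\lambda]\,d\lambda\ \ge\ T(\Lambda)-\Lambda(1-\delta+\eta)-\eta.$$
Take the supremum over $\Lambda$ and use (2). ∎

**Proof of Lemma 3.8.** The case $a=1$ is trivial. For $a<1$, let $g_a(\delta)=\Theta(\delta,a\delta)$. Direct differentiation gives $g_a(0)=g_a'(0)=0$ and
$$g_a''(\delta)=\frac{(1-a)^2}{(1-\delta)(1-a\delta)^2}.$$
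So $g_a/(1-a)^2$ is nondecreasing in $a$, and it suffices to treat $a=1/N$.

Let $\Delta=g_a-(1-a)\varphi_N$. Then $\Delta(0)=\Delta'(0)=\Delta(1)=0$. Since $\varphi_N''(\delta)=(1-a)(1-\delta)^{-1-a}$, the sign of $\Delta''$ is that of
$$(1-\delta)^{a/2}-(1-a\delta).$$
This function is strictly concave, vanishes at $0$ with positive slope, and is negative at $1$. Thus $\Delta$ is convex on some interval $[0,\delta_0]$ and concave on $[\delta_0,1]$. It is nonnegative on the first interval because $\Delta(0)=\Delta'(0)=0$. It is nonnegative on the second because it is so at both endpoints. ∎

**An ex post test.** Suppose strategies are pure, and let $Y_i=\max_{j\ne i}b_j$. Suppose that, almost surely, $\mathbb E[v_i\mid s]\ge Y_i$ when $b_i\ge Y_i$, and $\mathbb E[v_i\mid s]\le Y_i$ when $b_i\le Y_i$. Then bidder $i$ earns $(\mathbb E[v_i\mid s]-Y_i)^+$ at each $s$. She could do no better even if she observed $s$, so her strategy is a best response.

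**Proof of Lemma 3.9.** Under the prior, let $J^*$ be a uniformly chosen highest-value bidder. Let $U^*$ be a uniform variable with $L=\alpha(U^*)$, using independent randomization at atoms of $L$. By symmetry, $J^*$ is uniform and independent of $U^*$.

Draw signals i.i.d. uniformly from $[0,1]$. Let $J=\arg\max_i s_i$ and $U=s_J^N$, so that $(J,U)$ has the law of $(J^*,U^*)$. Fix $\theta\in[0,1]$, and draw $v$ given $s$ as follows:

- with probability $1-\theta$, from its law given $(J^*,U^*)=(J,U)$;
- with probability $\theta$, from its law given $J^*=J$.

The marginal of $v$ is the prior, and $v_J=M$. By symmetry,
$$\mathbb E[v_i\mid s]=(1-\theta)\alpha(U)+\theta\,\mathbb E[L]\quad(i\ne J),\qquad \mathbb E[v_J\mid s]\ge(1-\theta)\alpha(U)+\theta\,\overline{\mathrm{WEL}}.$$

Suppose first that $\mathbb E[L]<\overline{\mathrm{WEL}}$. Take a strictly increasing $c:[0,1]\to[\mathbb E[L],\overline{\mathrm{WEL}}]$, and let a bidder with signal $q$ bid
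$$\beta(q)=(1-\theta)\,\alpha(q^N)+\theta\,c(q).$$
This is strictly increasing if $\theta>0$ or if $L$ is atomless. In those cases $J$ wins, the losers' posterior means are at most $\beta(s_J)$, and the winner's is at least $\beta(s_J)$. So the ex post test holds. Each signal $q>0$ wins with positive probability, and then has posterior mean at least $\beta(q)$, so nobody overbids.

Let $s_{(2)}$ be the second-highest signal. Since $\Pr[\alpha(s_{(2)}^N)>x]=\varphi_N(\delta(x))$, revenue equals
$$(1-\theta)R^{\mathrm{FP}}+\theta\,\mathbb E[c(s_{(2)})].$$
The last expectation can be any number in $(\mathbb E[L],\overline{\mathrm{WEL}})$. Varying $\theta$ and $c$ gives all the claimed revenues.

If $\mathbb E[L]=\overline{\mathrm{WEL}}$, values are common. Take $c\equiv\overline{\mathrm{WEL}}$. Every posterior mean then equals the highest bid, so the test holds even with tied bids, and again nobody overbids. Every allocation is efficient, and $\theta\in[0,1]$ yields all revenues in $[R^{\mathrm{FP}},\overline{\mathrm{WEL}}]$. ∎

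**Proof of Lemma 3.10.** Let $\pi_j=\Pr[J=j]$. Independently, tell each bidder $i$ that she is *active* with probability $\pi_i/(\pi_i+\dots+\pi_N)$. Bidder $N$ is always active, and the first active bidder is $j$ with probability $\pi_j$. In that event, draw $v$ from its law given $J=j$.

An active bidder $i$ bids $c_i$. An inactive bidder bids $z$, where $z=0$ in the first part of the lemma. The first active bidder $j$ wins, at the stated prices. Her posterior mean is at least $c_j$ and every other posterior mean is below $c_j$, so the ex post test holds.

An active bidder wins with positive probability, so she does not overbid. An inactive bidder either bids $0$ or has posterior mean $\ell\ge z$. ∎

**Proof of Lemma 3.11.** By independence, bidder $i$'s expected payment from bidding $y$ is a number $P_i(y)\ge0$ that does not depend on her signal. Let her privately draw $b_i'$ and deviate to $\max\{b_i,b_i'\}$. Her expected payment is then at most $\mathbb E[P_i(b_i)]+\mathbb E[P_i(b_i')]$, so it rises by at most her equilibrium payment. She keeps all her wins, and she also wins on $\{W\ne i,\ b_i'>B\}$. The deviation is unprofitable, and summing over $i$ gives the bound.

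If $\Pr[W\ne W',\ B=B']>0$, then two different bidders each win with positive probability at the same bid $y$. By independence, with positive probability both bid $y$ and nobody bids more. The tie-breaking lottery then sometimes misses the unique highest-value bidder, contradicting efficiency. ∎

**Proof of Proposition 3.12.** On $\{W\ne i\}$ we have $v_i=\int_0^1(v_i/L)\mathbf 1\{L>x\}\,dx$, where the integrand is zero if $L=0$. Fix $x$ with $\delta=\delta(x)>0$. Let $\mu_j$ be the law of $B$ given $\{L>x,\ W=j\}$, and let $S_j(y)=\mu_j([y,1])$. For $i\ne j$, define
$$\mu_{ij}(A)=\frac N\delta\,\mathbb E\Bigl[\frac{v_i}{L}\mathbf 1\{L>x,\ W=j,\ B\in A\}\Bigr].$$
By symmetry and efficiency each $\mu_{ij}$ is a probability measure, and $\sum_{i\ne j}\mu_{ij}=(N-1)\mu_j$.

By the last part of Lemma 3.11, $\Pr[b_i'>y]\ge(\delta/N)S_i(y)$ for $\mu_j$-almost every $y$. So level $x$ contributes at least
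$$(\delta/N)^2\sum_{i<j}\mathbb E\bigl[S_i(y_{ij})+S_j(y_{ji})\bigr]$$
to the bound in that lemma, where the $y_{ij}\sim\mu_{ij}$ are independent.

If $y_{ij}\le y_{ji}$, then $S_i(y_{ij})\ge S_i(y_{ji})$. Otherwise $S_j(y_{ji})\ge S_j(y_{ij})$. Each bracket is therefore at least $X_{ij}=\min\{S_j(y_{ij}),S_i(y_{ji})\}$. Since $\mu_j(S_j\le t)\le t$, a union bound gives
$$\sum_{i<j}\Pr[X_{ij}\le t]\le N(N-1)t.$$
Integrating the complementary probabilities over $t\in[0,1/2]$ yields $\sum_{i<j}\mathbb E[X_{ij}]\ge N(N-1)/8$. Thus level $x$ contributes at least $\frac18(1-1/N)\delta^2$.

Finally, $\varphi_N''$ is increasing and $\varphi_N(0)=\varphi_N'(0)=0$. So $\varphi_N(\delta)/\delta^2\le\varphi_N(1)=1$. Integrate over $x$. ∎

## Appendix B Proofs in Section 4

**Proof of Theorem 4.2.** We have $\overline{\mathrm{WEL}}\to\bar v$, and $L\to m$ in probability. So $\delta(x)\to1$ for every $x<m$. Recall that $\Theta$ is uniformly continuous on $[0,1]^2$ and that $\Theta(1,d)=1-d$. If $j$ is a bidder who wins most often, Theorem 3.2 therefore gives
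$$\mathrm{Rev}\ \ge\ m\Pr[W\ne j]-o(1),\tag{3}$$
uniformly over private private structures and equilibria.

In an efficient equilibrium, $\Pr[W=j]\le\Pr[v_1=M]\to f$. Hence $\liminf R_{\min}\ge(1-f)m$. In any equilibrium, (3) bounds bidder surplus by
$$\mathbb E\bigl[v_j\mathbf 1\{W=j\}+(\bar v-m)\mathbf 1\{W\ne j\}\bigr]+o(1)\ \le\ \mathbb E[\max\{v_1,\bar v-m\}]+o(1).$$

For the matching constructions, take $N\ge3$. In part 1, let $J=N$ whenever $v_N=M$. In part 2, let $J=N$ whenever $v_N\ge\bar v-m$. In both parts, let $J$ otherwise be a uniformly chosen highest-value bidder among $1,\dots,N-1$.

If $J=N$ almost surely in part 2, give no information, let bidder $N$ bid $m$, and let the others bid $0$. This equilibrium attains the bound.

In every other case, $\Pr[J=j\mid v_i]$ is nonincreasing in $v_i$ for $i\ne j$, and it is nondecreasing and nonconstant for $i=j$. So the losers' conditional means are at most $m$, and the winner's exceeds $m$. Lemma 3.10 with $\ell=m$ gives revenue arbitrarily close to $m\Pr[J\ne N]$. In part 1 this tends to $(1-f)m$. In part 2, the highest of $N-1$ values tends to $\bar v$, so bidder surplus tends to $\mathbb E[\max\{v_1,\bar v-m\}]$. ∎

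## Appendix C Proofs in Section 5

We use two standard facts about rearrangements.

**(a)** Let $X$ be a bounded random variable with quantile function $\gamma$. If $\mathbb E[(L-X)\mathbf 1\{X\le y\}]\le0$ for all $y$, then $\int_0^u\gamma\ge\int_0^u\alpha$ for all $u$.

To see this, note that $\mathbb E[L\,\mathbf 1_E]\ge\int_0^{\Pr[E]}\alpha$ for every event $E$. This gives the claim at $u=\Pr[X\le y]$ and, by limits, at $u=\Pr[X<y]$. Between these two values the left side is affine in $u$ and the right side is convex.

**(b)** If $g_1,g_2\ge0$ and $\int_0^ug_1\ge\int_0^ug_2$ for all $u$, then $\int g_1\psi\ge\int g_2\psi$ for every nonincreasing $\psi\ge0$. This follows by writing $\psi$ as a mixture of indicators of initial intervals.

**Proof of Theorem 5.1.** Suppose bids are i.i.d., and let $\gamma$ be the quantile function of $B$. Then $\Pr[b_{(2)}>y]=\varphi_N(\Pr[B>y])$, so $\mathrm{Rev}=\int\gamma\,\omega$. Lemma 3.4 and facts (a) and (b) give $\int\gamma\,\omega\ge\int\alpha\,\omega=R^{\mathrm{FP}}$. Lemma 3.9 supplies the interval. ∎

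**Proof of Theorem 5.2.** Write $\ell=\mathbb E[L]$, so that $R^{\mathrm{FP}}\le\ell<\overline{\mathrm{WEL}}$. Lemma 3.9 covers $(\ell,\overline{\mathrm{WEL}})$, which settles the case $\ell=0$.

If $\ell>0$, apply Lemma 3.10 to the highest-value bidder with $c_1<(1+1/N)\ell$. As $z$ runs over $[0,\ell]$, revenue moves continuously from below $\ell$ to above $\ell$. So $\ell\in\mathcal R$. It remains to show that $(R,\ell)\subseteq\mathcal R$ whenever $R\in\mathcal R$ and $R<\ell$.

Take an efficient equilibrium with revenue $R$. Absorb private randomization into the signals, so that strategies are pure. The prior is tie-free, so efficiency rules out ties for the highest bid. Thus $W$ is a function of $s$ and is the highest-value bidder.

Fix $\theta\in(0,1)$ and keep the signal distribution. Given $s$, draw $v$ as before with probability $1-\theta$. With probability $\theta$, draw it from the prior conditional on $W(s)$ having the highest value. The marginal of $v$ is unchanged. Replace each bid $b_i$ by $(1-\theta)b_i+\theta\ell$. The winner is the same, the allocation is efficient, and revenue is $(1-\theta)R+\theta\ell$.

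Let $Y_i$ be the old highest rival bid. Bidder $i$'s new gain from winning at $s$ is
$$(1-\theta)\bigl(\mathbb E_{\mathrm{old}}[v_i\mid s]-Y_i\bigr)+\theta\,(\overline{\mathrm{WEL}}-\ell)\,\mathbf 1\{W(s)=i\}.$$
Her prescribed bid collects all of the second term. For the first term, there are three kinds of deviation:

- A bid in $[\theta\ell,\ 1-\theta+\theta\ell]$ wins exactly when the corresponding old bid would.
- A lower bid never wins, which is no better than the old bid $0$.
- A higher bid always wins, which is no better than the old bid $1$.

By the old equilibrium conditions, the prescribed bid also maximizes the expectation of the first term. So it is a best response.

Her new posterior mixes the old one with a distribution whose mean is at least $\ell$. The top of its support is thus at least $\max\{b_i,\ell\}$, and she does not overbid. ∎

**Proof of Theorem 5.3.** Take an efficient equilibrium. Its bids are almost surely distinct. Write $b_j=\beta_j(q_j)$, with $\beta_j$ nondecreasing and $q_1,q_2$ independent uniform variables. Let $y_j(q)$ be the probability that the bid $\beta_j(q)$ wins, and put
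$$U_j(q)=\int_0^qy_j=\Pr[W=j,\ q_j\le q].$$
Then $y_j$ is nondecreasing and $U_j(1)=1/2$. Also $U_1(q)+U_2(q)\ge\Pr[q_1\le q,\ q_2\le q]=q^2$.

Conditional on $W=j$, the loser's value is $L$, and by symmetry $L$ has its prior law. Apply Lemma 3.4 to the loser, and then fact (a) under this conditional law. Substituting $u=2U_j(q)$ gives
$$\int_0^q\beta_j\,y_j\ \ge\ \int_0^q\alpha(2U_j)\,y_j\qquad\text{for all }q.$$
Apply fact (b) on $\{y_j>0\}$ with the nonincreasing weight $(1-y_j)/y_j$. On $\{y_j=0\}$ we have $\alpha(2U_j)=\alpha(0)=0$. Hence
$$\int_0^1\beta_j(1-y_j)\ \ge\ \int_0^1\alpha(2U_j)(1-y_j)=\int_0^1\alpha(2U_j)-\tfrac12\mathbb E[L].$$
The price is the loser's bid, so the left sides sum to revenue. By convexity and monotonicity of $\alpha$,
$$\mathrm{Rev}\ \ge\ 2\int_0^1\alpha(U_1+U_2)\,dq-\mathbb E[L]\ \ge\ 2\int_0^1\alpha(q^2)\,dq-\mathbb E[L]=\int_0^1\alpha(u)(u^{-1/2}-1)\,du=R^{\mathrm{FP}}.$$
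Theorem 3.1 gives $R_{\min}\le R^{\mathrm{FP}}$. ∎

## References

Badanidiyuru, A., K. Bhawalkar and H. Xu (2018). Targeting and signaling in ad auctions. *SODA*, 2545–2563.

Bergemann, D., B. Brooks and S. Morris (2017). First-price auctions with general information structures: Implications for bidding and revenue. *Econometrica* 85(1), 107–143.

Bergemann, D., B. Brooks and S. Morris (2019). Revenue guarantee equivalence. *American Economic Review* 109(5), 1911–1929.

Bergemann, D., T. Heumann, S. Morris, C. Sorokin and E. Winter (2022). Optimal information disclosure in classic auctions. *American Economic Review: Insights* 4(3), 371–388.

Border, K. (1991). Implementation of reduced form auctions: A geometric approach. *Econometrica* 59(4), 1175–1187.

Brooks, B. and S. Du (2021). Optimal auction design with common values: An informationally robust approach. *Econometrica* 89(3), 1313–1360.

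Crémer, J. and R. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. *Econometrica* 56(6), 1247–1257.

Feldman, M., H. Fu, N. Gravin and B. Lucier (2013). Simultaneous auctions are (almost) efficient. *STOC*, 201–210.

He, K., F. Sandomirskiy and O. Tamuz (2026). Private private information. *Journal of Political Economy* 134(5), 1561–1606.

Liu, B., W. Tang, Z. Wang and S. Zhang (2026). Private private information in second-price auction. arXiv:2604.24530.

McAfee, R. P. and P. Reny (1992). Correlated information and mechanism design. *Econometrica* 60(2), 395–421.

Zhang, L. (2026). Coarse revenue guarantee in first price auction and beyond. arXiv:2610.24901.
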